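\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\cst}{\mathrm{C}^*}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\bbL}{\mathbb L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
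\newcommand{\cR}{\mathcal R}
\newcommand{\fc}{\mathfrak c}
\newcommand{\rs}{\mathord{\restriction}}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\CG}{CG}

\title{The range of universality of the Calkin algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under Martin's Axiom for $\sigma$-linked posets, all \cstar-algebras of density character at most $\kappa$ embed into the Calkin algebra if and only if $\kappa<2^{\aleph_0}$ or $\kappa\le\aleph_1$. Martin's Axiom for $\sigma$-centered posets does not suffice. We also prove in ZFC that the Calkin algebra is $2^{\aleph_0}$-universal only if the Continuum Hypothesis holds, except possibly when $2^{\aleph_0}=\aleph_2<2^{\aleph_1}$ and $\aleph_2$ is a Mahlo cardinal in $L$.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

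The Calkin algebra $\cQ(H)=\cB(H)/\cK(H)$ of a separable, infinite-dimensional Hilbert space $H$ is often studied by comparison with the Boolean algebra $\cP(\N)/\Fin$. This paper asks up to which size these structures contain a copy of everything, and we recall the commutative picture first.

Write $\fc=2^{\aleph_0}$. By Parovi\v cenko's theorem, all Boolean algebras of cardinality $\aleph_1$ embed into $\cP(\N)/\Fin$. Under Martin's Axiom for $\sigma$-centered posets, so do all those of cardinality less than $\fc$ (the poset in \cite[\S3.1]{FKV} is $\sigma$-centered for such algebras). At $\fc$ itself the Continuum Hypothesis, CH, is sufficient but not necessary. Laver \cite{Laver} used ccc forcing to obtain a model in which CH fails and all linear orders of cardinality $\fc$ embed, and Baumgartner, Frankiewicz and Zbierski \cite{BFZ} did the same for Boolean algebras.

The size of a \cstar-algebra is its density character. Call $\cQ(H)$ \emph{$\fc$-universal} if every \cstar-algebra of density character at most $\fc$ embeds into it. Farah, Hirshberg and Vignati \cite[Theorem A]{FHV} proved that every \cstar-algebra of density character at most $\aleph_1$ embeds into $\cQ(H)$, so CH implies $\fc$-universality. Farah, Katsimpas and Vaccaro \cite{FKV} proved that any \cstar-algebra can be embedded by a forcing with property K. They deduced that Martin's Axiom, MA, gives embeddings of all algebras of density character less than $\fc$. In \cite[\S5.3]{FKV} they asked whether $\cQ(H)$ can be $\fc$-universal when CH fails, as the commutative picture suggests.

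Universality is known to fail under forcing axioms and the Open Coloring Axiom \cite{MV,Vaccaro}, and in the Cohen model (see \cite{GK} and the references there). It also fails when cardinal arithmetic rules out a universal linear order \cite{KS,FHV}. These results leave open, for instance, what happens in an arbitrary model of MA. We weaken the hypothesis of \cite{FKV} and determine the exact range of its conclusion.

\begin{theorem}\label{T.MA}
Assume $\mathrm{MA}(\sigma\text{-linked})$, and let $\kappa$ be an infinite cardinal. Every \cstar-algebra of density character at most $\kappa$ embeds into $\cQ(H)$ if and only if $\kappa<\fc$ or $\kappa\le\aleph_1$.
\end{theorem}

In particular, under MA the Calkin algebra is $\fc$-universal exactly when CH holds. This equivalence hardly depends on MA.

\begin{theorem}\label{T.univ}
Suppose that CH fails and that every nuclear \cstar-algebra of density character at most $\fc$ embeds into $\cQ(H)$. Then all of the following hold.
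\begin{enumerate}
\item $\fc=\aleph_2<2^{\aleph_1}$.
\item The universe is not a ccc forcing extension of a model of GCH.
\item The weak square principle $\square^*_{\omega_1}$ fails, and so $\aleph_2$ is a Mahlo cardinal in $L$.
\end{enumerate}
\end{theorem}

Thus the question of \cite{FKV} has a negative answer whenever $\fc\ne\aleph_2$, and also whenever there is no inner model with a Mahlo cardinal. We have not been able to exclude the one case that Theorem~\ref{T.univ} leaves.

The two directions of Theorem~\ref{T.MA} come from the next two results. The first uses a new and considerably simpler forcing notion, which does not rely on \cite{FHV}.

\begin{theorem}\label{T.forcing}
For every \cstar-algebra $A$ of density character at most $\fc$ there is a $\sigma$-linked forcing notion $\bbL_A$ which forces that $A$ embeds into $\cQ(H)$.
\end{theorem}

\begin{theorem}\label{T.obs}
If $2^{\aleph_1}=\fc$, then there is a unital AF algebra $B$ of density character at most $\fc$ such that $B\otimes\cO_2$ does not embed into $\cQ(H)$.
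\end{theorem}

These do not conflict: $B$ is built from all $\omega_1$-sequences of a certain kind, and forcing adds new ones.

\begin{proof}[Proof of Theorem~\ref{T.MA}]
The case $\kappa\le\aleph_1$ is \cite[Theorem A]{FHV}, and the case $\kappa<\fc$ is Corollary~\ref{C.MA}. Otherwise $\kappa\ge\max(\fc,\aleph_2)$. If CH holds, then $c_0(\kappa)$ is too large to embed. If CH fails, then our axiom implies $2^{\aleph_1}=\fc$, and Theorem~\ref{T.obs} applies.
\end{proof}

In contrast with the commutative case, `$\sigma$-linked' cannot be replaced by `$\sigma$-centered' in Theorems \ref{T.MA} and \ref{T.forcing}.

\begin{theorem}\label{T.centered}
It is relatively consistent with ZFC that $\mathrm{MA}(\sigma\text{-centered})$ holds, $\fc=\aleph_4$, and $C\otimes\cO_2$ does not embed into $\cQ(H)$ for some abelian \cstar-algebra $C$ of density character at most $\aleph_3$.
\end{theorem}

The negative results exploit one phenomenon. If a compact operator almost commutes with two isometries that have orthogonal ranges, then its singular values decrease slowly. Consequently, lifts of elements commuting with $\cO_2$ cannot pass abruptly from one representation of a finite-dimensional algebra to another.

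Section~\ref{S2} contains the preliminaries, including this phenomenon, and Section~\ref{S3} proves Theorem~\ref{T.forcing}. Section~\ref{S4} proves Theorem~\ref{T.centered} and serves as a warmup for the main obstruction, which is constructed in Section~\ref{S5}. Theorem~\ref{T.univ} is proved in Section~\ref{S6}, and Section~\ref{S7} lists some questions.

\section{Preliminaries and notation}\label{S2}

\subsection{\cstar-algebras}
Fix an orthonormal basis of $H$, and let $P_n$ be the projection onto the span of its first $n$ vectors. The quotient map onto $\cQ(H)$ is $\pi$ and the unitary group of $H$ is $\cU(H)$. We write $[a,b]=ab-ba$, and $F\Subset X$ means that $F$ is a finite subset of $X$. An AF algebra is the closure of a directed union of finite-dimensional subalgebras; it need not be separable. The Cuntz algebra $\cO_2$ is nuclear and contains two isometries with orthogonal ranges.

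Nonzero corners of $\cQ(H)$ are isomorphic to $\cQ(H)$, so embeddings of unital algebras will be assumed unital. Finite partitions of unity into projections lift from $\cQ(H)$ to $\cB(H)$. In particular, a unitary with $u^5=1$ lifts to a unitary with the same property.

A unital representation $\rho$ on a separable Hilbert space is \emph{ample} if $\rho(a)$ is compact only for $a=0$. We use Voiculescu's theorem in the following form.

\begin{theorem}[{\cite[Corollary 1.7.5]{BO}}]\label{T.V}
Let $\rho$ and $\sigma$ be ample representations of a separable unital \cstar-algebra $A$, let $F\Subset A$ and $\epsilon>0$. There is a unitary $V$ such that $V\rho(a)V^*-\sigma(a)$ is compact for all $a\in A$ and has norm less than $\epsilon$ for $a\in F$.
\end{theorem}

\begin{lemma}\label{L.absorb}
Let $\rho$ and $\sigma$ be unital representations of a separable unital \cstar-algebra $A$ on $H$, with $\rho$ ample. For $F\Subset A$, $\epsilon>0$ and $m\in\N$ there is a unitary $W\colon H\to H\oplus H$ such that $Wv=(v,0)$ for $v\in P_mH$ and $\|W\rho(a)W^*-\rho(a)\oplus\sigma(a)\|<\epsilon$ for $a\in F$.
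\end{lemma}

\begin{proof}
Let $\tau=\rho\oplus\sigma\oplus\sigma\oplus\cdots$ act on $H'$. Choose a unitary $V\colon H\to H'$ with $\|V\rho(a)V^*-\tau(a)\|<\epsilon/3$ for $a\in F$. Let $T_n\colon H'\to H'\oplus H$ be the unitary that moves the $n$th copy of $\sigma$ to the new summand and shifts the later copies down. It intertwines $\tau$ with $\tau\oplus\sigma$, and $T_nw\to(w,0)$ for all $w$. Hence $W_n=(V^*\oplus1)T_nV$ satisfies the required estimate with $2\epsilon/3$, and $W_nv\to(v,0)$ for all $v$. As $P_mH$ is finite-dimensional, for large $n$ we can correct $W_n$ on it by a unitary as close to $1$ as we wish.
\end{proof}

For a bounded operator $T$ and an integer $r\ge0$, let
\[
s_r(T)=\inf\{\|T-R\|:\rank R\le r\}=\sup_{\dim K=r+1}\ \min_{v\in K,\,\|v\|=1}\|Tv\|.
\]
We need the following standard properties of these singular values (see \cite[\S2]{FK}). The sequence $s_r(T)$ decreases to $\|\pi(T)\|$. We have
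\begin{equation}\label{E.s1}
s_{r+r'}(T+T')\le s_r(T)+s_{r'}(T'),\qquad s_{r+r'}(TT')\le s_r(T)s_{r'}(T'),
\end{equation}
and
\begin{equation}\label{E.s2}
s_r(T^*)=s_r(T),\qquad s_r(T^*T)=s_r(T)^2,\qquad s_{2r}(T\oplus T)=s_r(T).
\end{equation}
By the second formula for $s_r$, it is lower semicontinuous in the strong operator topology.

Let $\cJ$ be the set of all sequences $T=(T_n)$ in $\ell_\infty(\cB(H))$ such that $\lim_{r}\sup_ns_r(T_n)=0$. This is a closed two-sided ideal, and it contains every norm-convergent sequence of compact operators. We identify operators with constant sequences.

\begin{lemma}\label{L.nu}
Suppose that $\pi(S_1)$ and $\pi(S_2)$ are isometries with orthogonal ranges. Let $\cE$ be the \cstar-algebra of all $T\in\ell_\infty(\cB(H))$ such that $[T,S_j]$ and $[T^*,S_j]$ belong to $\cJ$ for $j=1,2$. Fix a nonprincipal ultrafilter $\cV$ on $\N$ and integers $r_n\to\infty$. Then
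\[
\nu(T)=\lim_{n\to\cV}s_{r_n}(T_n)
\]
is a \cstar-seminorm on $\cE$ that vanishes on $\cJ$. Moreover $\nu(T)=\lim_{n\to\cV}s_{r_n-1}(T_n)$.
\end{lemma}

\begin{proof}
After a compact perturbation, the row $S=(S_1,S_2)\colon H\oplus H\to H$ is a contraction. Let $T\in\cE$ and $\epsilon>0$. Since $S_j^*TS_k-\delta_{jk}T\in\cJ$, there is $m$ with $s_m(S^*T_nS-T_n\oplus T_n)<\epsilon$ for all $n$. For $r\ge 3m$ we get
\[
s_r(T_n)=s_{2r}(T_n\oplus T_n)\le s_{2r-m}(T_n)+\epsilon .
\]
Applying this twice gives $s_r(T_n)\le s_{3r}(T_n)+2\epsilon$. Hence $\nu$ does not change when $r_n$ is replaced by $2r_n$ or by $r_n-1$. By \eqref{E.s1} it is then subadditive and submultiplicative, and \eqref{E.s2} gives the \cstar-identity.
\end{proof}

\subsection{Set theory and forcing}\label{S2.2}
Our reference for forcing is \cite{Kunen}. A poset is \emph{$\sigma$-linked} if it is a countable union of sets of pairwise compatible conditions. It is \emph{$\sigma$-centered} if it is a countable union of sets in which any finitely many conditions have a common extension. The axioms $\mathrm{MA}(\sigma\text{-linked})$ and $\mathrm{MA}(\sigma\text{-centered})$ are the restrictions of MA to these classes. Each implies $2^{\aleph_1}=\fc$ when CH fails.

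For a regular cardinal $\kappa\ge\aleph_2$, let $\CG(\kappa)$ be the following club guessing principle: there is a family of at most $\kappa$ subsets of $\kappa$, each of order type $\omega_1$, such that every club in $\kappa$ includes one of them. Shelah proved $\CG(\kappa)$ for all regular $\kappa\ge\aleph_3$ (\cite[Chapter III]{Shelah}, see also \cite[Theorem 2.17]{AM}). In a ccc extension of a model of GCH we have $\CG(\aleph_2)$. Indeed, every club in $\omega_2$ includes a ground-model club, and the ground model has only $\aleph_2$ subsets of $\omega_2$ of order type $\omega_1$.

The principle $\square^*_{\omega_1}$ provides, for each limit $\delta<\omega_2$, a nonempty family $\mathcal C_\delta$ of at most $\aleph_1$ clubs in $\delta$ of order type at most $\omega_1$. It requires $C\cap\gamma\in\mathcal C_\gamma$ whenever $\gamma$ is an accumulation point of $C\in\mathcal C_\delta$. Choosing $C_\delta\in\mathcal C_\delta$, we obtain
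\begin{equation}\label{E.square}
|\{C_\delta\cap\gamma:\delta<\omega_2\text{ is a limit}\}|\le\aleph_1\quad\text{for all }\gamma<\omega_2.
\end{equation}
By Jensen's theorem \cite{Jensen}, $\square^*_{\omega_1}$ holds unless $\aleph_2$ is Mahlo in $L$.

\section{A $\sigma$-linked Forcing}\label{S3}

\subsection{The Definition of the Poset}
We may assume that $A$ is unital. Fix an infinite generating set $\cG\subseteq A$ whose cardinality is the density character of $A$. For $F\Subset\cG$, let $\cst(F)$ be the unital subalgebra generated by $F$. As in \cite{FKV}, a condition comes with a representation, its promise, and conditions are extended using Voiculescu's theorem. Our ordering is different: it is defined by unitary conjugation.

\begin{definition}
A condition in $\bbL_A$ is a tuple $p=(F_p,n_p,\epsilon_p,\psi_p)$, where $F_p\Subset\cG$, $n_p\in\N$, $\epsilon_p\in\Q^+$ and $\psi_p\colon F_p\to\cB(H)$. We require that there be an ample representation $\rho_p$ of $\cst(F_p)$, a \emph{promise} for $p$, such that $\psi_p(a)-\rho_p(a)$ is compact for all $a\in F_p$.

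We let $q\le p$ if $F_q\supseteq F_p$, $n_q\ge n_p$, $\epsilon_q\le\epsilon_p$, and there is $W\in\cU(H)$ which fixes $P_{n_p}H$ pointwise and satisfies
\[
\|W\psi_p(a)W^*-\psi_q(a)\|\le\epsilon_p-\epsilon_q\qquad(a\in F_p).
\]
\end{definition}

Multiplying witnesses shows that this relation is transitive.

\subsection{Density and Linkedness}

\begin{proposition}\label{P.generic}
There is a family of at most $|\cG|$ dense subsets of $\bbL_A$ such that every filter meeting all of them yields an embedding of $A$ into $\cQ(H)$.
\end{proposition}

\begin{proof}
Let $f$ be a noncommutative $*$-polynomial over $\Q+i\Q$ in variables from $\cG$, and write $\|f\|$ for the norm of its value in $A$. For $m\in\N$ and $\epsilon\in\Q^+$, let $\mathcal D_{f,m,\epsilon}$ consist of those $p$ such that $F_p$ contains the variables of $f$ and, for some unit vector $v\perp P_mH$ and all $q\le p$,
\begin{enumerate}
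\item[(a)] $\|(f(\psi_q)-f(\psi_p))P_m\|<\epsilon$,
\item[(b)] $\|f(\psi_q)(1-P_{n_p})\|<\|f\|+\epsilon$,
\item[(c)] $\|f(\psi_q)v\|>\|f\|-\epsilon$.
\end{enumerate}

To see that this set is dense, start with any $p$. For a finite $F\supseteq F_p$, Theorem~\ref{T.V} gives an ample representation $\sigma$ of $\cst(F)$ that agrees with $\rho_p$ on $\cst(F_p)$ modulo the compacts. Extending $\psi_p$ by $\sigma$, we may assume that $F_p$ contains the variables of $f$. Then $T=f(\psi_p)$ satisfies $\|\pi(T)\|=\|f\|$. Increase $n=n_p$ until $n>m$,
\[
\|(1-P_n)TP_m\|<\epsilon/4,\qquad \|T(1-P_n)\|<\|f\|+\epsilon/2,
\]
and $\|Tv\|>\|f\|-\epsilon/2$ for some unit vector $v\in(P_n-P_m)H$. Finally, decrease $\epsilon_p$ so that $\|f(\psi_q)-WTW^*\|<\epsilon/2$ whenever $W$ witnesses $q\le p$. Since $W$ fixes $P_nH$, conditions (a)--(c) follow.

Let $G$ be a filter meeting all these sets. For $a\in\cG$, the net $(\psi_p(a))_{p\in G}$ is eventually defined and bounded. By (a), it converges strongly, along with its adjoint, to an operator $\Psi(a)$. Thus $f(\psi_p)\to f(\Psi)$ strongly for every $f$, and (b) and (c) give $\|\pi(f(\Psi))\|=\|f\|$. So $\pi\circ\Psi$ extends to an embedding of $A$.
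\end{proof}

Let $p$ be a condition with $F_p=\{a_1,\dots,a_k\}$, and put $\delta=\epsilon_p/16$. A \emph{code} for $p$ consists of $k$, $n_p$, $\epsilon_p$ and the following data: an integer $m\ge n_p$, a rational convex combination $e$ of the projections $P_l$ with $l\ge m$, and finite matrices $K_i=P_mK_iP_m$ and $L_i$ over $\Q+i\Q$. With $C=(1-e)^{1/2}$ and $D=e^{1/2}$, we require that for $i\le k$ the operators
\[
\psi_p(a_i)-\rho_p(a_i)-K_i,\quad [C,\rho_p(a_i)],\quad D\rho_p(a_i)-L_i,\quad \rho_p(a_i)D-L_i
\]
have norm less than $\delta$. Every condition has a code, because the convex hull of $\{P_l:l\ge m\}$ contains a quasicentral approximate unit \cite{Arveson}. There are only countably many codes.

\begin{lemma}\label{L.link}
Suppose that $p$ and $q$ have the same code with respect to enumerations $F_p=\{a_1,\dots,a_k\}$ and $F_q=\{a'_1,\dots,a'_k\}$, and that $a_i=a'_j$ implies $i=j$. Then $p$ and $q$ are compatible.
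\end{lemma}

\begin{proof}
By Theorem~\ref{T.V} there are ample representations $\sigma_1,\sigma_2$ of $\cst(F_p\cup F_q)$ on $H$ with $\|\sigma_1(a_i)-\rho_p(a_i)\|<\delta$ and $\|\sigma_2(a_i')-\rho_q(a_i')\|<\delta$ for all $i$. Let $\sigma=\sigma_1\oplus\sigma_2$ and
\[
U=\begin{pmatrix}C&D\\-D&C\end{pmatrix}.
\]
This unitary is a finite-rank perturbation of the identity, and $U(0,v)=(v,0)$ for $v\in P_mH$. The commutator of $U$ with $\rho_p(a_i)\oplus\rho_q(a_i')$ has diagonal entries of norm less than $\delta$ and off-diagonal entries of norm less than $2\delta$. Therefore
\begin{equation}\label{E.root}
\|U\sigma(a)U^*-\sigma(a)\|<5\delta\qquad(a\in F_p\cap F_q).
\end{equation}
Define
\[
\psi(a_i)=\sigma(a_i)+(K_i\oplus0),\qquad \psi(a_i')=U\sigma(a_i')U^*+(K_i\oplus0)\ \text{ if }a_i'\notin F_p.
\]
Then $\psi$ agrees with $\sigma$ modulo the compacts.

Lemma~\ref{L.absorb} gives unitaries $W_p,W'\colon H\to H\oplus H$ with $W_pv=(v,0)$ and $W'v=(0,v)$ for $v\in P_mH$, and with
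\[
\|W_p\rho_p(a_i)W_p^*-\sigma(a_i)\|<2\delta,\qquad \|W'\rho_q(a_i')W'^*-\sigma(a_i')\|<2\delta.
\]
Put $W_q=UW'$. Both $W_p$ and $W_q$ send $v\in P_mH$ to $(v,0)$, and so conjugate $K_i$ to $K_i\oplus0$. Using \eqref{E.root} for the common elements, we get
\[
\|W_p\psi_p(a_i)W_p^*-\psi(a_i)\|<3\delta,\qquad\|W_q\psi_q(a_i')W_q^*-\psi(a_i')\|<8\delta.
\]
Hence $(F_p\cup F_q,\,n_p,\,\epsilon_p/2,\,W_p^*\psi W_p)$ extends $p$ and $q$, with witnesses $1$ and $W_p^*W_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.forcing}]
Identify $\cG$ with a set of reals. Add to the code of $p$ a list of pairwise disjoint rational intervals, the $i$th of which contains $a_i$. By Lemma~\ref{L.link}, conditions with the same extended code are compatible, so $\bbL_A$ is $\sigma$-linked. Now apply Proposition~\ref{P.generic}.
\end{proof}

\begin{corollary}\label{C.MA}
Under $\mathrm{MA}(\sigma\text{-linked})$, every \cstar-algebra of density character less than $\fc$ embeds into $\cQ(H)$.\qed
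\end{corollary}

For arbitrary $A$, Lemma~\ref{L.link} and the $\Delta$-System Lemma show that $\bbL_A$ has property K. This recovers \cite[Theorem 1.2]{FKV}.

\section{The Case of Abelian \cstar-algebras Tensored with $\cO_2$}\label{S4}

Let $Z\subseteq I_1\times I_2\times I_3$. For $i\in I_l$, let $e^l_i\in\ell_\infty(Z)$ be the characteristic function of the set of triples with $l$th coordinate $i$. Let $C_Z$ be the unital \cstar-algebra generated by these projections. Note that $e^1_ie^2_je^3_k\ne0$ exactly when $(i,j,k)\in Z$.

Three triples $(i',j,k)$, $(i,j',k)$, $(i,j,k')$ form a \emph{corner} with \emph{apex} $(i,j,k)$. Call $Z$ \emph{tame} if it is a union of sets $Z_m$, for $m\in\N$, such that every corner included in a single $Z_m$ has its apex in $Z$.

\begin{proposition}\label{P.tame}
If $C_Z\otimes\cO_2$ embeds into $\cQ(H)$, then $Z$ is tame.
\end{proposition}

\begin{proof}
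Lift the images of the $e^l_i$ to projections $E^l_i$, and lift two isometries in $\cO_2$ with orthogonal ranges to $S_1,S_2$. To $(i,j,k)\in Z$ assign the following point of a separable metrizable space. It consists of $E^1_i,E^2_j,E^3_k$, in the strong topology, and of their commutators with each other and with $S_1,S_2$, in the norm topology of $\cK(H)$. This gives $Z$ a second countable topology. It suffices to show that each $\tau\in Z$ has a neighborhood all of whose corners have their apex in $Z$.

Suppose not. Then there are corners with apexes $(i_n,j_n,k_n)\notin Z$ whose three members converge to $\tau$. Any two coordinates of an apex occur together in a member of its corner. So the sequences $(E^1_{i_n})$, $(E^2_{j_n})$, $(E^3_{k_n})$ belong to $\cE$ and commute modulo $\cJ$. Their product $T=(T_n)$ is therefore a projection modulo $\cJ$.

Each $T_n$ is compact, but $T_n$ converges strongly to an operator of essential norm $1$. Let $r_n$ be the least $r$ with $s_r(T_n)<1/2$. By lower semicontinuity $r_n\to\infty$. Lemma~\ref{L.nu} now gives $\nu(T)=1/2$, which is impossible for a projection.
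\end{proof}

\begin{lemma}\label{L.cohen}
Assume $\fc\ge\aleph_3$. A subset $Z$ of $\omega_1\times\omega_2\times\omega_3$ added generically by finite partial characteristic functions is not tame in the extension.
\end{lemma}

\begin{proof}
Since $\fc\ge\aleph_3$, the forcing is a union of countably many centered pieces. Suppose that $p$ forces the sets $\dot Z_m$ to witness tameness. Discarding finitely many first coordinates, we may assume that for every triple $\tau$ there are $p_\tau\le p$ and $m_\tau$ with $p_\tau\Vdash\tau\in\dot Z_{m_\tau}$. Color $\tau$ by $m_\tau$, by $|p_\tau|$ and by a centered piece containing $p_\tau$. For the color $c$ of $\tau$ put $N(c)=3|p_\tau|+1$.

There is a box $X_1\times X_2\times X_3$ of a single color $c$ whose sides have size $N(c)$. Indeed, for each $(j,k)$ choose $c$ and $X_1$ of size $N(c)$ such that $X_1\times\{j\}\times\{k\}$ has color $c$. For each $k$, one pair $(c,X_1)$ is chosen for infinitely many $j$; collect $N(c)$ of these into $X_2$. Finally, one triple $(c,X_1,X_2)$ is chosen for infinitely many $k$.

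Pick $(i,j,k)$ and $(i',j',k')$ in the box independently and uniformly at random. For each member $\tau$ of the resulting corner, the probability that $(i,j,k)$ lies in the domain of $p_\tau$ is less than $1/3$. So some corner has its apex outside all three domains. Its three conditions have a common extension that puts the apex outside $Z$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.centered}]
Start with $\fc=2^{\aleph_3}=\aleph_4$ and add $Z$ as in Lemma~\ref{L.cohen}. Then force $\mathrm{MA}(\sigma\text{-centered})$ with $\fc=\aleph_4$ by the usual finite support iteration of $\sigma$-centered posets of length $\omega_4$. An iteration of this kind of length less than $\fc^+$ is $\sigma$-centered \cite{Tall}. Write it as a union of centered sets $\mathbb P_l$.

If some $p$ forced that sets $\dot Z_m$ witness the tameness of $Z$, then the sets
\[
\{\tau\in Z: q\Vdash\tau\in\dot Z_m\text{ for some }q\le p\text{ in }\mathbb P_l\}\qquad(m,l\in\N)
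\]
would witness it before the iteration. So $Z$ is not tame in the final model, and Proposition~\ref{P.tame} applies to $C=C_Z$.
\end{proof}

\section{The General Obstruction}\label{S5}

We now show that the lifts of two elements can determine which relations a third element is able to satisfy with them. Diagonalizing against the lifts then proves Theorem~\ref{T.obs}.

\subsection{A Rigidity Lemma}
Let $\zeta$ be a primitive fifth root of unity. Distinct powers of $\zeta$ are at distance greater than $1$. Put $z(a,b)=bab^{-1}a^{-1}$, and call $(a,b)$ a \emph{Heisenberg pair} if $a^5=b^5=1$ and $z(a,b)$ commutes with $a$ and $b$. In this case $b^iab^{-i}=z(a,b)^ia$, so $z(a,b)^5=1$.

The following group is a unitriangular matrix group (compare \cite{BD}). We need only its finiteness.

\begin{lemma}\label{L.finite}
Let $\Gamma$ be the group with generators $a,b,x$ and relations saying that $(a,b)$ and $(a,x)$ are Heisenberg pairs and $bx=xb$. Then $\Gamma$ is finite.
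\end{lemma}

\begin{proof}
Let $a_{ij}=b^ix^jax^{-j}b^{-i}$. The elements $a_{i0}=z(a,b)^ia$ commute with each other. Conjugating by $x^j$, and exchanging the roles of $b$ and $x$, we see that entries in the same row or column commute and that
\[
a_{ij}=a_{1j}^i\,a_{0j}^{1-i}=a_{i1}^j\,a_{i0}^{1-j}.
\]
So the normal closure of $a$ is generated by $\Gamma_1=\langle a_{10},a_{01}\rangle$ and $\Gamma_2=\langle a_{00},a_{11}\rangle$, and these two subgroups commute with each other.

Since $a_{20}=a_{10}^2a_{00}^{-1}$ commutes with $a_{21}=a_{01}^{-1}a_{11}^2$, the group commutator of $a_{10}^2$ and $a_{01}^{-1}$ is the inverse of that of $a_{00}^{-1}$ and $a_{11}^2$. It lies in $\Gamma_1\cap\Gamma_2$, so it is central in both groups. Each $a_{ij}$ is a power of its square. Thus each of $\Gamma_1,\Gamma_2$ is generated by two elements of finite order with central commutator, and is finite. The quotient of $\Gamma$ by the normal closure of $a$ has at most $25$ elements.
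\end{proof}

For unitaries $a,b,x$, with $z=z(a,b)$, and for $j\in\{1,2\}$ and $c,k,l\in\Z/5$, define
\begin{gather*}
D_1(a,b)=[z,a],\qquad D_2(a,b)=[z,b],\qquad q_k=\frac15\sum_{n=0}^4\zeta^{-nk}z^n,\\
D_{jkl}(a,b)=q_k\,D_j(a,b)\,q_l,\qquad R_c(a,b,x)=(x-b)(z-\zeta^c).
\end{gather*}
In a Heisenberg pair the $q_k$ are the spectral projections of $z$, and $R_c=0$ says that $x=b$ wherever $z\ne\zeta^c$. The next lemma says that near such a triple, the failure of $(a,b)$ to be a Heisenberg pair must involve the block $c$.

\begin{lemma}\label{L.rigid}
There are $\epsilon_0,\epsilon_1\in(0,1)$ with the following property. Let $a,b,x$ be unitaries in a \cstar-algebra such that $(a,x)$ is a Heisenberg pair, $b^5=1$ and $bx=xb$. Let $c\in\Z/5$. If $\|D_{jkl}(a,b)\|\le\epsilon_0$ for all $j,k,l$ and $\|R_c(a,b,x)\|\le\epsilon_1$, then
\[
\|R_c(a,b,x)\|<\epsilon_1,\qquad\text{and}\qquad\|D_{jkl}(a,b)\|<\epsilon_0\ \text{ whenever }c\notin\{k,l\}.
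\]
\end{lemma}

\begin{proof}
Let $d=\max_{j,k,l}\|D_{jkl}(a,b)\|$, and write $O(t)$ for an element of norm at most an absolute constant times $t$. Since $\sum_kq_k=1$, we have $D_j(a,b)=O(d)$.

Let $\Gamma_0$ be the group presented by the relations assumed of $a,b,x$. The kernel of $\C\Gamma_0\to\C\Gamma$ is the two-sided ideal generated by $D_1(a,b)$ and $D_2(a,b)$. Hence any fixed identity of $\C\Gamma$ holds for our unitaries up to $O(d)$. This applies to $q_k^*=q_k$, to $zq_k=\zeta^kq_k$ and to $[q_k,a]=[q_k,b]=0$.

By Lemma~\ref{L.finite} there is a polynomial $f$ with $f(0)=1$ such that $R_cf(R_c^*R_c)=0$ in $\C\Gamma$ for all $c$. Fix $\epsilon_1<1$ such that $|f|\ge1/2$ on $[0,\epsilon_1^2]$. Then $f(R_c^*R_c)$ has an inverse of norm at most $2$, and therefore
\begin{equation}\label{E.R}
R_c(a,b,x)=O(d).
\end{equation}

Let $e$ be the spectral projection of $b^{-1}x$ corresponding to the eigenvalues other than $1$. It commutes with $b$ and $x$, it satisfies $\|ey\|\le\|(x-b)y\|$ for all $y$, and
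\[
b^{\pm1}-x^{\pm1}=e(b^{\pm1}-x^{\pm1})e.
\]
Let $k,l\ne c$. We have $(\zeta^k-\zeta^c)(x-b)q_k=R_cq_k+O(d)=O(d)$, so $eq_k=O(d)$. The same holds for $l$. Consequently, for every fixed group word $w$,
\begin{equation}\label{E.words}
q_kw(a,b)e=O(d),\qquad ew(a,b)q_l=O(d).
\end{equation}

By telescoping, $w(a,b)-w(a,x)$ is a sum of terms of the form
\begin{equation}\label{E.tele}
w_1(a,b)\,e\,(b^{\pm1}-x^{\pm1})\,e\,w_2(a,x),
\end{equation}
where $w_1,w_2$ are subwords of $w$. So $q_k(w(a,b)-w(a,x))=O(d)$ by \eqref{E.words}. Applying this to $l$ and $w^{-1}$ and taking adjoints gives $(w(a,b)-w(a,x))q_l=O(d)$. With \eqref{E.words} this yields $ew(a,x)q_l=O(d)$ for every fixed $w$. Returning to \eqref{E.tele}, we now have a factor $O(d)$ on each side, so
\[
q_k(w(a,b)-w(a,x))q_l=O(d^2).
\]
Since $D_j$ is a difference of two words and $D_j(a,x)=0$, we conclude that $D_{jkl}(a,b)=O(d^2)$. In view of this and \eqref{E.R}, any sufficiently small $\epsilon_0$ is as required.
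\end{proof}

Using $\epsilon_0$, we color pairs of unitaries once and for all.

\begin{definition}\label{D.col}
For $u,v\in\cU(H)$, let $r(u,v)\le\infty$ be the least $r$ such that $s_r(D_{jkl}(u,v))\le\epsilon_0$ for all $j,k,l$. If $0<r(u,v)<\infty$, choose a \emph{critical block} $(j,k,l)$ with $s_{r(u,v)-1}(D_{jkl}(u,v))>\epsilon_0$, and choose
\[
\col(u,v)\in\{1,2,3\}\setminus\{k,l\}.
\]
Otherwise let $\col(u,v)=1$.
\end{definition}

\subsection{The Algebras $B_\cT$}
Let $I$ be a set, and let $\cT$ be a nonempty set of $\omega_1$-sequences of functions $I\to\Z/5$. We call the members of $\cT$ \emph{branches}. The restrictions $g\rs\eta$, for $g\in\cT$ and $\eta\le\omega_1$, are the \emph{nodes}; in particular each branch is a node.

Let $G=\bigoplus_{\eta\le\omega_1}\Z/5$, and let $V_\eta$ be translation by the $\eta$th generator on $\ell_2(G)$. For $h\in\cT$ and $i\in I$, let $a_i^h$ be multiplication by the character that sends the $\eta$th generator to $\zeta^{-h(\eta)(i)}$ for $\eta<\omega_1$, and the last generator to $1$. Thus
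\[
z(a_i^h,V_\eta)=\zeta^{h(\eta)(i)}\qquad(\eta<\omega_1).
\]
For a node $t$, let $b_t^h=V_\eta$, where $\eta$ is the length of the longest common initial segment of $t$ and $h$. Let $B_\cT$ be the unital \cstar-algebra generated by the unitaries
\[
a_i=\bigoplus_{h\in\cT}a_i^h,\qquad b_t=\bigoplus_{h\in\cT}b_t^h .
\]

The $a_i$ commute with each other, and so do the $b_t$. Each $(a_i,b_t)$ is a Heisenberg pair with $z(a_i,b_t)$ central. Hence finitely many generators generate a finite group, and $B_\cT$ is AF. Its density character is at most $|I|+|\cT|+\aleph_1$.

\begin{lemma}\label{L.rel}
Let $g\in\cT$, $i\in I$ and $\eta<\omega_1$. Then $R_c(a_i,b_{g\rs\eta},b_g)$ is zero if $c=g(\eta)(i)$, and has norm greater than $1$ otherwise.
\end{lemma}

\begin{proof}
Let $c=g(\eta)(i)$ and consider the summand $h$. If $h\rs(\eta+1)=g\rs(\eta+1)$, the factor $z-\zeta^c$ vanishes. If not, then $b^h_g=b^h_{g\rs\eta}$ and the other factor vanishes. For any other $c$, the summand $h=g$ equals $(V_{\omega_1}-V_\eta)(\zeta^{g(\eta)(i)}-\zeta^c)$, and both factors have norm greater than $1$.
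\end{proof}

\begin{proposition}\label{P.main}
Suppose that $B_\cT\otimes\cO_2$ embeds into $\cQ(H)$. Let $\tilde a_i$ and $\tilde b_t$ be unitaries with fifth power $1$ that lift the images of $a_i$ and $b_t$. For every $g\in\cT$ there are second countable topologies on $I$ and on $\omega_1$ with the following property. If $i_n\to i$, $\eta_n\to\eta$ and
\[
g(\eta_n)(i_n)=\col(\tilde a_{i_n},\tilde b_{g\rs\eta_n})\quad\text{for all }n,
\]
then $g(\eta)(i)\ne0$.
\end{proposition}

\begin{proof}
Let $S_1,S_2$ lift two isometries in $\cO_2$ with orthogonal ranges. Put $X=\tilde b_g$ and $Y_\eta=\tilde b_{g\rs\eta}$. Give $\cU(H)$ the strong topology and $\cK(H)$ the norm topology; both are second countable. We use the topologies induced by the maps
\begin{align*}
i&\mapsto\bigl(\tilde a_i,\ [\tilde a_i,S_1],\ [\tilde a_i,S_2],\ D_1(\tilde a_i,X),\ D_2(\tilde a_i,X)\bigr)\in\cU(H)\times\cK(H)^4,\\
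\eta&\mapsto\bigl(Y_\eta,\ [Y_\eta,S_1],\ [Y_\eta,S_2],\ [Y_\eta,X]\bigr)\in\cU(H)\times\cK(H)^3.
\end{align*}

Let $i_n$ and $\eta_n$ be as in the statement, and suppose that $g(\eta)(i)=0$. Passing to a subsequence, we may assume that $g(\eta_n)(i_n)$ has a constant value $c\in\{1,2,3\}$. The sequences $a=(\tilde a_{i_n})$, $b=(Y_{\eta_n})$ and $x=X$ belong to $\cE$, since each has fifth power $1$ and commutes with $S_1,S_2$ modulo $\cJ$. Modulo $\cJ$, the pair $(a,x)$ is Heisenberg and $bx=xb$.

By Lemma~\ref{L.rel}, the operators $T_n=R_c(\tilde a_{i_n},Y_{\eta_n},X)$ are compact. They converge strongly to $R_c(\tilde a_i,Y_\eta,X)$, which has essential norm greater than $1$ because $c\ne g(\eta)(i)$. Let $r_n'$ be the least $r$ with $s_r(T_n)\le\epsilon_1$. By lower semicontinuity $r_n'\to\infty$. The number $r_n''=r(\tilde a_{i_n},Y_{\eta_n})$ is finite, because $(a_{i_n},b_{g\rs\eta_n})$ is a Heisenberg pair.

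Let $\nu$ be the seminorm of Lemma~\ref{L.nu} for $r_n=\max(r_n',r_n'')$. Then $\nu(D_{jkl}(a,b))\le\epsilon_0$ for all $j,k,l$, and $\nu(R_c(a,b,x))\le\epsilon_1$. Lemma~\ref{L.rigid}, applied in $\cE/\ker\nu$, gives
\begin{equation}\label{E.final}
\nu(R_c(a,b,x))<\epsilon_1,\qquad\nu(D_{jkl}(a,b))<\epsilon_0\ \text{ if }c\notin\{k,l\}.
\end{equation}

Now compute $\nu$ using $r_n-1$. If $r_n=r_n'$ for $\cV$-many $n$, then $\nu(R_c(a,b,x))\ge\epsilon_1$. Otherwise, for $\cV$-many $n$ we have $r_n=r_n''$ and the pairs $(\tilde a_{i_n},Y_{\eta_n})$ have the same critical block $(j,k,l)$. In that case $\nu(D_{jkl}(a,b))\ge\epsilon_0$, and $c\notin\{k,l\}$ by Definition~\ref{D.col}. Both cases contradict \eqref{E.final}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.obs}]
Let $I=\omega_1$, and let $\cT$ consist of all $\omega_1$-sequences of functions $I\to\Z/5$. Then $B=B_\cT$ has density character at most $2^{\aleph_1}=\fc$. Suppose that $B\otimes\cO_2$ embeds into $\cQ(H)$, and fix lifts as in Proposition~\ref{P.main}. Define $g\in\cT$ by recursion on $\eta$:
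\[
g(\eta)(\eta)=0,\qquad g(\eta)(i)=\col(\tilde a_i,\tilde b_{g\rs\eta})\quad\text{for }i\ne\eta.
\]
The topology on $I$ associated with $g$ is second countable, so some $\eta\in I$ is the limit of a sequence $i_n\neq\eta$. Proposition~\ref{P.main}, with $\eta_n=i=\eta$, gives $g(\eta)(\eta)\ne0$, a contradiction.
\end{proof}

\section{$\fc$-universality}\label{S6}

Throughout this section we assume that \emph{CH fails and every nuclear \cstar-algebra of density character at most $\fc$ embeds into $\cQ(H)$}. By Theorem~\ref{T.obs},
\begin{equation}\label{E.arith}
\fc<2^{\aleph_1}.
\end{equation}
Fix an enumeration of $\cQ(H)$ in order type $\fc$, and let $Q_\gamma$ be the set of its first $\gamma$ elements.

\subsection{Counting Arguments}
This subsection adapts the method of invariants of Kojman and Shelah \cite{KS}. The case of a regular $\fc$ with $\aleph_2<\fc<2^{\aleph_1}$ is already excluded by \cite[Theorem 3.10]{KS}, as noted in \cite{FHV}. Their paper also treats singular cardinals that are not fixed points of the aleph function. We give direct proofs, since we need somewhat more.

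\begin{lemma}\label{L.regular}
The cardinal $\fc$ is regular.
\end{lemma}

\begin{proof}
Suppose that $(\kappa_i)_{i<\theta}$ is increasing and cofinal in $\fc$, where $\theta=\operatorname{cf}\fc<\fc$. Choose $t_i\in[0,1]$ not of the form $\|uv\|$ with $u,v\in Q_{\kappa_i}$. For $\delta<\theta^+$ fix an injection $e_\delta\colon\delta\to\theta$. Define $x_\delta\in\ell_\infty(\theta^+)$ by $x_\delta(\xi)=t_{e_\delta(\xi)}$ for $\xi<\delta$ and $x_\delta(\xi)=0$ otherwise. Let $\Phi$ embed the algebra generated by the $x_\delta$ and the minimal projections $\chi_\xi$.

There are $j<\theta$ and $\delta<\theta^+$ such that $\Phi(\chi_\xi)\in Q_{\kappa_j}$ for $\theta$ many $\xi<\delta$. For one of these $\xi$, the index $i=e_\delta(\xi)$ is so large that $\Phi(x_\delta)$ and $\Phi(\chi_\xi)$ both lie in $Q_{\kappa_i}$. But $\|\Phi(x_\delta)\Phi(\chi_\xi)\|=t_i$, a contradiction.
\end{proof}

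Call a bounded set $D\subseteq\fc$ \emph{discrete} if $\sup(D\cap\gamma)<\gamma$ for every $\gamma\in D$.

\begin{lemma}\label{L.read}
There is a family $\cR$ of at most $\fc$ functions $\fc\to[0,1]$ with the following property. Given at most $\fc$ functions $f\colon D_f\to[0,1]$ with discrete domains, there is a club $E\subseteq\fc$ such that each $f$ agrees on $D_f\cap E$ with a member of $\cR$.
\end{lemma}

\begin{proof}
Let $X,P\in\cQ(H)$, with $P$ a projection. Say that $t\in[0,1]$ is a \emph{value} of $(X,P)$ at $\gamma$ if there is a projection $u\le P$ in $Q_\gamma$ such that
\[
(X-t)(v-u)=0\quad\text{for all projections }v\in Q_\gamma\text{ with }u\le v\le P.
\]
For each $(X,P)$, put into $\cR$ one function that selects a value at every $\gamma$ where there is one.

Let $p_\alpha\in\ell_\infty(\fc)$ be the characteristic function of $[0,\alpha)$. For $\gamma\in D_f$ write $\gamma^-=\sup(D_f\cap\gamma)$. Let $x_f$ equal $f(\gamma)$ on each of the disjoint intervals $[\gamma^-,\gamma)$, and $0$ elsewhere. Let $\Phi$ embed the algebra generated by all $p_\alpha$ and $x_f$. Let $E$ be the club of limit ordinals $\gamma$ such that
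\begin{itemize}
\item $\Phi(p_\alpha)\in Q_\gamma$ for all $\alpha<\gamma$, and
\item every projection in $Q_\gamma$ that lies below some $\Phi(p_\alpha)$ does so for some $\alpha<\gamma$.
\end{itemize}

Take $X=\Phi(x_f)$ and $P=\Phi(p_\delta)$ with $\delta>\sup D_f$, and let $\gamma\in D_f\cap E$. The projection $u=\Phi(p_{\gamma^-})$ witnesses that $f(\gamma)$ is a value at $\gamma$. Conversely, suppose that $u$ witnesses that $t$ is a value. Choose $\alpha\in[\gamma^-,\gamma)$ with $u\le\Phi(p_\alpha)$, and let $v=\Phi(p_{\alpha+1})$. Then $(X-t)\Phi(p_{\alpha+1}-p_\alpha)=0$, so $t=f(\gamma)$.
\end{proof}

\begin{corollary}\label{C.CG}
The principle $\CG(\fc)$ fails, and therefore $\fc=\aleph_2$.
\end{corollary}

\begin{proof}
Suppose that a family witnesses $\CG(\fc)$. Removing the first point and the accumulation points from each member, we may assume that the members are discrete. By \eqref{E.arith}, on each member there is a function that is not the restriction of any element of $\cR$. This contradicts Lemma~\ref{L.read}. The second assertion follows from Lemma~\ref{L.regular} and Shelah's theorem.
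\end{proof}

\begin{corollary}\label{C.guess}
There is a family $\cF$ of at most $\aleph_2$ functions $\omega_1^3\to\cU(H)$ such that for every $f\colon\omega_1^3\to\cU(H)$ some $F\in\cF$ satisfies
\[
(\forall\xi,\eta<\omega_1)(\exists\alpha<\omega_1)\quad F(\xi,\eta,\alpha)=f(\xi,\eta,\alpha).
\]
\end{corollary}

\begin{proof}
Let $S$ be the set of ordinals below $\omega_2$ of cofinality $\omega_1$. For each $\delta<\omega_2$, the set $S\cap\delta$ is a union of discrete sets $D_{\delta,n}$, for $n\in\N$. This is proved by induction on $\delta$. At a limit $\delta$, take a club in $\delta$ that contains $0$ and is disjoint from $S$, and join the $n$th pieces of the intervals between its consecutive points.

Fix injections $e_\delta\colon\delta\to\omega_1$. Given $h\colon\omega_1\to[0,1]$, apply Lemma~\ref{L.read} to all the functions $(h\circ e_\delta)\rs D_{\delta,n}$. The resulting club has uncountable intersection with some $D_{\delta,n}$. Hence $h$ agrees on an uncountable set with $\rho\circ e_\delta^{-1}$ for some $\rho\in\cR$. So there is a fixed family of at most $\aleph_2$ functions $\omega_1\to[0,1]$ such that every $h$ agrees with one of them uncountably often.

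For each $\alpha<\omega_1$, code the functions $\alpha\times\alpha\to\cU(H)$ by elements of $[0,1]$. Let $\cF$ consist of the functions decoded from our family, extended arbitrarily. Given $f$, apply the above to the function $h$ for which $h(\alpha)$ codes $f(\cdot,\cdot,\alpha)\rs(\alpha\times\alpha)$.
\end{proof}

\subsection{The Case $\fc=\aleph_2$}
We can no longer include every branch in $\cT$. With only $\aleph_2$ branches, Proposition~\ref{P.main} yields a combinatorial statement, which we then use in one more counting argument.

\begin{proposition}\label{P.discrete}
Assume $\square^*_{\omega_1}$, and let $\varphi_\xi\colon\omega_1\to\omega_1$ for $\xi<\omega_1$. There are an uncountable $S\subseteq\omega_1$, a function $\beta\colon\omega_1\to\omega_1$ and a second countable topology on $\omega_1$ such that, for every $\xi$, the set $\{\eta\in S:\beta(\eta)=\varphi_\xi(\eta)\}$ has no accumulation point.
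\end{proposition}

\begin{proof}
Enumerate $\cU(H)$ in order type $\omega_2$, and let $U_\gamma$ be the set of its first $\gamma$ elements. For $0<\gamma<\omega_2$ fix a surjection $w_\gamma\colon\omega_1\to U_\gamma$. Take clubs $C_\delta$ as in \eqref{E.square}. For $\delta$ of cofinality $\omega_1$, let $(\gamma^\delta_\eta)_{\eta<\omega_1}$ be the increasing enumeration of $C_\delta$.

Let $I=\omega_1^3$. For $F\in\cF$ and $\delta<\omega_2$ of cofinality $\omega_1$, define a branch $g_{F,\delta}$ by setting, for $i=(\xi,\eta',\alpha)\in I$,
\[
g_{F,\delta}(\eta)(i)=\begin{cases}0&\text{if }\eta=\eta',\\[2pt]
\col\bigl(F(i),\,w_{\gamma^\delta_{\eta+1}}(\varphi_\xi(\eta))\bigr)&\text{if }\eta\neq\eta'.\end{cases}
\]
Let $\cT$ be the set of these branches. Then $B_\cT\otimes\cO_2$ has density character at most $\aleph_2$, so it embeds into $\cQ(H)$. Fix lifts as in Proposition~\ref{P.main}, and let $F\in\cF$ be given by Corollary~\ref{C.guess} for the function $i\mapsto\tilde a_i$.

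With $F$ fixed, the node $g_{F,\delta}\rs\eta$ depends only on $C_\delta\cap(\gamma^\delta_\eta+1)$. By \eqref{E.square} there is therefore a club $E\subseteq\omega_2$ such that, for all $\delta$ and $\eta$,
\[
\gamma^\delta_\eta<\gamma\in E\quad\Longrightarrow\quad\tilde b_{g_{F,\delta}\rs\eta}\in U_\gamma .
\]
Choose $\delta$ of cofinality $\omega_1$ that is a limit of points of $E$ of cofinality $\omega_1$, and let $g=g_{F,\delta}$. Such points below $\delta$ are not accumulation points of $C_\delta$. Hence the set
\[
S=\{\eta:E\cap(\gamma^\delta_\eta,\gamma^\delta_{\eta+1}]\ne\emptyset\}
\]
is uncountable. For $\eta\in S$ choose $\beta(\eta)$ with $w_{\gamma^\delta_{\eta+1}}(\beta(\eta))=\tilde b_{g\rs\eta}$, and extend $\beta$ arbitrarily to $\omega_1$. Give $\omega_1$ the topology associated with $g$ by Proposition~\ref{P.main}.

Suppose that $\eta_n\to\eta'$, where $\eta_n\in S\setminus\{\eta'\}$ and $\beta(\eta_n)=\varphi_\xi(\eta_n)$. Choose $\alpha$ such that $i=(\xi,\eta',\alpha)$ satisfies $F(i)=\tilde a_i$. Then $g(\eta_n)(i)=\col(\tilde a_i,\tilde b_{g\rs\eta_n})$ for all $n$, while $g(\eta')(i)=0$. This contradicts Proposition~\ref{P.main}.
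\end{proof}

\begin{proposition}\label{P.square}
The principle $\square^*_{\omega_1}$ fails.
\end{proposition}

\begin{proof}
Assume that it holds. By recursion on $\delta<\omega_2$, apply Proposition~\ref{P.discrete} to the functions $\beta_{\delta'}$, for $\delta'<\delta$. This gives $S_\delta$, $\beta_\delta$ and a topology with a countable base $(O_{\delta,m})_{m\in\N}$. For $Z\subseteq S_\delta$, let $p_\delta(Z)\in\ell_\infty(\omega_1\times\omega_1)$ be the characteristic function of the graph of $\beta_\delta\rs Z$. Put $y_\delta=p_\delta(S_\delta)$ and $y_{\delta,m}=p_\delta(S_\delta\cap O_{\delta,m})$. For $\delta'<\delta$ and $\eta\in S_\delta$ there is $m$ such that
\begin{equation}\label{E.isolate}
\eta\in O_{\delta,m}\quad\text{and}\quad y_{\delta'}\,y_{\delta,m}\le p_\delta(\{\eta\}).
\end{equation}

Let $\gamma<\omega_2$, and let $X$ and $\vec Y=(Y_m)_{m\in\N}$ be projections in $\cQ(H)$. Define $Z_\delta(\gamma,X,\vec Y)$ as the set of $\eta\in S_\delta$ for which some nonzero projection in $Q_\gamma$ lies below $X$ and below every $Y_m$ with $\eta\in O_{\delta,m}$. There are at most $\fc$ such sets. By \eqref{E.arith}, we can choose $Z_\delta\subseteq S_\delta$ different from all of them.

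Let $\Phi$ embed the abelian algebra generated by the minimal projections of $\ell_\infty(\omega_1\times\omega_1)$ and all $y_\delta$, $y_{\delta,m}$ and $p_\delta(Z_\delta)$. Choose $\gamma$ such that $Q_\gamma$ contains the images of the minimal projections. Since $|Q_\gamma|\le\aleph_1$, there is $\delta$ such that every projection in $Q_\gamma$ that lies below some $\Phi(y_{\delta'})$ does so for some $\delta'<\delta$. Let $X=\Phi(p_\delta(Z_\delta))$ and $Y_m=\Phi(y_{\delta,m})$.

If $\eta\in Z_\delta$, then $\Phi(p_\delta(\{\eta\}))$ witnesses that $\eta\in Z_\delta(\gamma,X,\vec Y)$. Conversely, let $u$ witness that $\eta\in Z_\delta(\gamma,X,\vec Y)$. Since $u\le X\le\Phi(y_\delta)$, we have $u\le\Phi(y_{\delta'})$ for some $\delta'<\delta$. By \eqref{E.isolate}, $u\le\Phi(p_\delta(\{\eta\}))$. As $u$ is nonzero and lies below $X$, it follows that $\eta\in Z_\delta$. Thus $Z_\delta=Z_\delta(\gamma,X,\vec Y)$, contrary to its choice.
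\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.univ}]
Item (1) is \eqref{E.arith} together with Corollary~\ref{C.CG}. Item (2) holds because $\CG(\aleph_2)$ fails, and item (3) follows from Proposition~\ref{P.square}; see \S\ref{S2.2} for both.
\end{proof}

\section{Concluding remarks}\label{S7}

\subsection{The remaining case}
By Theorem~\ref{T.univ}, a model in which CH fails and $\cQ(H)$ is $\fc$-universal would require the consistency of a Mahlo cardinal. We expect that there is no such model.

\begin{question}
Does ZFC prove that $\cQ(H)$ is $\fc$-universal if and only if CH holds?
\end{question}

The weak square is used only to make the set $S$ in Proposition~\ref{P.discrete} uncountable. The conclusion of that proposition, obtained in any other way, would give a positive answer.

\subsection{Smaller cardinals and smaller classes}
The proof of Theorem~\ref{T.centered} uses three uncountable cardinals, while $\aleph_1$ is covered in ZFC by \cite{FHV}.

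\begin{question}
Does $\mathrm{MA}(\sigma\text{-centered})$ together with $\fc>\aleph_2$ imply that every \cstar-algebra of density character $\aleph_2$ embeds into $\cQ(H)$?
\end{question}

The factor $\cO_2$ is essential to our use of Lemma~\ref{L.nu}. By \cite{BFZ}, it is consistent with the failure of CH that all abelian \cstar-algebras of density character $\fc$ embed.

\begin{question}
Is it consistent with the failure of CH that every AF algebra, or every quasidiagonal \cstar-algebra, of density character $\fc$ embeds into $\cQ(H)$?
\end{question}

\end{document}
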